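\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{fact}[subsubsection]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{question}[subsubsection]{Question}
\numberwithin{equation}{subsection}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Lan}{\cL_{\mathrm{an}}}
\newcommand{\fin}{^{\mathrm{fin}}}
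\newcommand{\RV}{\mathrm{RV}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\td}{trdeg}

\title[Taylor approximation in all dimensions]{Taylor approximation in all dimensions and the hierarchy of Hensel minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in a $1$-h-minimal valued field, a definable function of any number of variables is approximated, to any given order, by its Taylor polynomials on entire fibers of a definable map to the leading term structure. The error bound weighs each coordinate separately, and there is a version in mixed characteristic. We deduce that $1$-h-minimality implies $\omega$-h-minimality. We also construct a $0$-h-minimal field in which Taylor approximation fails already in one variable. The notions of $\ell$-h-minimality of Cluckers, Halupczok and Rideau-Kikuchi therefore fall into exactly two classes, namely $\ell=0$ and $\ell\ge1$.
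\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Hensel minimality was introduced by Cluckers, Halupczok and Rideau-Kikuchi \cite{CHR} as a counterpart of o-minimality for valued fields of equi-characteristic $0$, and it was extended to mixed characteristic in \cite{CHRV}. A valued field has no mean value theorem, so a priori the derivatives of a function say nothing about its values at a distance. The central theorem of \cite{CHR} removes this obstacle for definable functions of one variable: on every ball avoiding a suitable finite set, such a function is approximated by its Taylor polynomial with the expected error \cite[Theorem~3.2.2]{CHR}. This is the analytic input to the bounds of Pila--Wilkie type for curves in \cite{CHRV,CNSV}.

In several variables, balls are replaced by the fibers of a definable map $K^n\to\RV^k$. Such a fiber can be a thin tube around a curve, and it is then far from being a box (a product of balls). Two partial results are proved in \cite{CHR}. One holds on entire fibers, but only in order one and with an error measured in the maximum norm \cite[Theorem~5.4.10]{CHR}. The other holds in every order, but only on boxes avoiding a lower-dimensional set \cite[Theorem~5.6.1]{CHR}; see \cite{AH} for a generic version in mixed characteristic. The problem of finding a common generalization is raised after the second of these theorems. Its precise form is Goal Statement~2.4 of Cluckers' recent survey \cite{Clu}. As explained there, piecewise analyticity makes the semi-algebraic and subanalytic cases easier, and the general case is the subject of work in progress (which we have not seen). We prove the general case, with a finer error term.

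A second problem left open in \cite{CHR} concerns the axioms. Hensel minimality comes in variants indexed by $\ell\in\{0,1,2,\dots,\omega\}$. Questions~6.5.1 and~6.5.2 of \cite{CHR} ask which variants are equivalent, and whether power-bounded $T$-convex theories and V-minimal theories satisfy the strongest one. Vermeulen \cite{Ver} gave geometric criteria for the intermediate variants. We answer both questions completely.

\subsection{The setting}
Let $K$ be a non-trivially valued field of equi-characteristic $0$, with valuation ring $\cO_K$, maximal ideal $\cM_K$ and multiplicatively written valuation $|\cdot|\colon K\to\Gamma_K=\Gamma_K^\times\cup\{0\}$. We view $K$ as a structure in a language $\cL\supset\{+,\cdot,\cO_K\}$. For $\lambda\le1$ in $\Gamma_K^\times$, let $\RV_\lambda$ be the quotient of $K$ by the multiplicative action of $\{x\mid |x-1|<\lambda\}$, with quotient map $\rv_\lambda$. The index is omitted when $\lambda=1$.

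\begin{defn}[Hensel minimality; {\cite[Definition~2.3.3]{CHR}}]
A finite non-empty set $C\subset K$ \emph{$\lambda$-prepares} $X\subset K$ if $X$ is a union of fibers of $x\mapsto(\rv_\lambda(x-c))_{c\in C}$. A theory is \emph{$\ell$-h-minimal} if the following holds in each of its models $K$. Whenever $X\subset K$ is definable over $A\cup\RV\cup\Xi$, where $A\subset K$ and $\Xi\subset\RV_\lambda$ has at most $\ell$ elements, some finite $A$-definable set $\lambda$-prepares $X$.
\end{defn}

Using multi-indices $i\in\NN^n$, we write
\[
T^{\le r}_{f,y}(x)=T^{<r+1}_{f,y}(x)=\sum_{|i|\le r}\frac{f^{(i)}(y)}{i!}(x-y)^i .
\]

\subsection{Overview of the results}

\begin{thm}[Taylor approximation on fibers; see Theorem~\ref{thm:taylor}]\label{thm:A}
Suppose that $\Th(K)$ is $1$-h-minimal. Let $f\colon K^n\to K$ be $\emptyset$-definable and let $r\ge1$. Then there is a $\emptyset$-definable map $\chi\colon K^n\to\RV^k$ such that every $n$-dimensional fiber $F$ of $\chi$ is open, $f$ is $C^r$ on $F$, $\rv(f^{(i)})$ is constant on $F$ for $|i|\le r$, and
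\begin{equation}\label{eq:A}
|f(x)-T^{<r}_{f,y}(x)|\le\max_{|i|=r}|f^{(i)}(y)\,(x-y)^i|\qquad\text{for all }x,y\in F.
\end{equation}
\end{thm}

Since parameters may be added to the language, this contains \cite[Goal Statement~2.4]{Clu}. The mixed characteristic version is Theorem~\ref{thm:mixed}.

The proof does not use the shape of the fibers. If two points $a_0,a_1$ have the same type over $\RV$, then the step from $a_0$ to $a_1$ can be repeated, giving a sequence $a_0,a_1,a_2,\dots$ which resembles an arithmetic progression. A Taylor remainder that is too large accumulates linearly along this sequence, so it takes infinitely many values modulo the permitted error. A function with small gradient cannot do this. The ingredients have one-variable precursors in \cite{CHR}: repeating a step in Lemma~3.1.5, approximate additivity of remainders in the proof of Lemma~3.3.3, and a finiteness statement in Lemma~2.8.4.

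Because \eqref{eq:A} treats the coordinates separately, the case $r=1$ is already strong enough to control several parameters from $\RV_\lambda$ at once.

\begin{thm}[Collapse of the hierarchy; see Section~\ref{sec:omega}]\label{thm:B}
Every $1$-h-minimal theory is $\omega$-h-minimal.
\end{thm}

In contrast, the hypothesis of these two theorems cannot be weakened to $0$-h-minimality.

\begin{thm}[Sharpness; see Theorem~\ref{thm:example}]\label{thm:C}
There is a valued field with $0$-h-minimal theory for which the conclusion of Theorem~\ref{thm:A} fails with $n=1$ and $r=2$. No expansion of this field has a $1$-h-minimal theory.
\end{thm}

The example carries an exponential map which behaves like $e^{2x}$ at very small scales and like $e^x$ at larger ones. Ax's theorem \cite{Ax} prevents this mismatch from producing wild definable sets. We use that theorem through derivations and predimension, as in Kirby's work \cite{Kir}. A related use of a Schanuel property occurs in Johnson's construction of a weakly o-minimal field with a nowhere differentiable function \cite{Joh}; the structure there is a different one.

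Section~\ref{sec:prelim} recalls what we need from \cite{CHR}. Sections~\ref{sec:taylor}, \ref{sec:omega} and~\ref{sec:example} prove the three theorems in the order above.

\section{Preliminaries on Hensel minimality}\label{sec:prelim}

\subsection{Notation and conventions}
Outside Subsection~\ref{sec:mixed}, $K$ has equi-characteristic $0$. For $x\in K^n$ we put $|x|=\max_j|x_j|$. The open and closed balls of radius $\gamma\in\Gamma_K^\times$ around $a$ are $B_{<\gamma}(a)$ and $B_{\le\gamma}(a)$. A finite non-empty set $C$ $1$-prepares $X$ exactly when each ball disjoint from $C$ lies inside $X$ or outside $X$.

``Definable'' allows parameters, and ``$\RV$-definable'' allows parameters from $\RV$ only. The closures $\acl$ and $\dcl$ are taken in the field sort. ``Sufficiently saturated'' means $|\cL|^+$-saturated. We write
\[
a\sim_A a'
\]
if the tuples $a,a'$ have the same type over $A\cup\RV$, and we omit $A$ when it is empty. A tuple is \emph{generic} if its coordinates are $\acl$-independent.

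A function on an open set is $C^0$ if it is continuous, and $C^r$ if it is differentiable with a $C^{r-1}$ gradient. For definable $C^r$ functions in a $1$-h-minimal field, the order of differentiation is irrelevant. Indeed, by \cite[Theorem~5.6.1]{CHR}, applied with either order of two variables, the two mixed second derivatives are, on a dense set, limits of the same second difference quotient. By continuity they agree everywhere.

\subsection{Known results}
The numbered references in this subsection are to \cite{CHR}. Naming elements of $K\cup\RV$ preserves $\ell$-h-minimality (Lemma~2.4.1), and we use this without comment.

\begin{fact}[Preparation]\label{f:0}
Let $\Th(K)$ be $0$-h-minimal and let $A\subset K$.
\begin{enumerate}
\item All members of an $(A\cup\RV)$-definable family $(W_\xi)_{\xi\in\RV^k}$ of subsets of $K$ are $1$-prepared by one finite $A$-definable set \textup{(Corollary~2.6.6)}.
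\item For a finite non-empty $A$-definable $C\subset K$, there is an $A$-definable map $K\to\RV^k$ whose non-empty fibers are the points of $C$ and the maximal balls disjoint from $C$ \textup{(Lemma~2.5.4)}. In particular $\acl(A)\subset\dcl(A\cup\RV)$.
\item If $\rv(a-c)=\rv(a'-c)$ for all $c\in\acl(A)$, for instance if $a,a'$ lie in a ball disjoint from $\acl(A)$, then $a\sim_Aa'$.
\end{enumerate}
Conversely, if \textup{(3)} holds for all finite $A$ in a sufficiently saturated model, then its theory is $0$-h-minimal \textup{(Lemma~2.4.4 and its proof)}.
\end{fact}

\begin{fact}[Definable functions]\label{f:1}
Let $\Th(K)$ be $1$-h-minimal and let $f\colon K^n\to K$ be $\emptyset$-definable.
\begin{enumerate}
\item If $n=1$, there is a finite $\emptyset$-definable set $C$ with the following property. On each open ball $B$ of radius $\gamma$ disjoint from $C$, $f'$ exists and $|f'|$ is constant. If $f'=0$ on $B$, then $f$ is constant on $B$, and otherwise $f$ maps $B$ bijectively onto an open ball of radius $|f'|\gamma$ \textup{(Corollary~3.1.6)}.
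\item For each $r$, $f$ is $C^r$ on a dense open $\emptyset$-definable set \textup{(Theorem~5.1.5)}.
\item A definable subset of $K^n$ has dimension $n$ if and only if it has non-empty interior. A generic tuple is an interior point of every $\RV$-definable set containing it, and any other tuple lies in a $\emptyset$-definable set with empty interior \textup{(Subsection~5.3 and Corollary~2.6.10)}.
\item There is a $\emptyset$-definable map $K^n\to\RV^k$ such that each $n$-dimensional fiber $F$ is open, $f$ is $C^1$ on $F$, and $|f(x)-f(y)|\le|\grad f(y)|\cdot|x-y|$ for $x,y\in F$ \textup{(Theorem~5.4.10)}.
\item Some $1$-h-minimal expansion of $K$ satisfies $\acl=\dcl$ in all models of its theory \textup{(Proposition~4.3.3)}. When this condition holds, each $\emptyset$-definable $Z\subset K^n$ with empty interior has a $\emptyset$-definable map $Z\to\RV^k$ each of whose fibers is, up to permuting coordinates, the graph of a $1$-Lipschitz function on a subset of $K^{n-1}$ \textup{(Proposition~5.4.11)}.
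\end{enumerate}
\end{fact}

\subsection{Types over $\RV$}
The next lemma is a convenient form of the stable embeddedness of $\RV$ \cite[Proposition~2.6.12]{CHR}. We include the argument because it is used again in mixed characteristic.

\begin{lem}[Types and fibers]\label{lem:types}
Let $K$ be sufficiently saturated, with $0$-h-minimal theory.
\begin{enumerate}
\item For $a,a'\in K^n$, one has $a\sim a'$ if and only if $h(a)=h(a')$ for all $\emptyset$-definable maps $h\colon K^n\to\RV^k$.
\item If $a\sim a'$ and $b\in K^m$, then $(a,b)\sim(a',b')$ for some $b'\in K^m$.
\item If a $\emptyset$-definable set $Z\subset K^n\times K^n$ contains all pairs with $a\sim a'$, then there is a $\emptyset$-definable $\chi\colon K^n\to\RV^k$ such that $Z$ contains all pairs with $\chi(a)=\chi(a')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) One direction is clear. We prove the other by induction on $n$. Write $a=(\hat a,b)$ and $a'=(\hat a',b')$ with $b,b'\in K$, so that $\hat a\sim\hat a'$. Let $W\subset K^n\times\RV^m$ be $\emptyset$-definable, with $(a,\xi)\in W$. By Fact~\ref{f:0}(1) and~(2), there is a $\emptyset$-definable $h\colon K^n\to\RV^k$ such that the fiber $W_{\hat a,y}\subset\RV^m$ depends only on $h(\hat a,y)$. Put $\eta=h(a)=h(a')$. The formula
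\[
\forall y\ \bigl(h(\hat a,y)=\eta\ \to\ (\hat a,y,\xi)\in W\bigr)
\]
holds, so it also holds with $\hat a'$ in place of $\hat a$. Hence $(a',\xi)\in W$.

(2) Since $a\sim a'$, the conditions $h(a',y)=h(a,b)$, for $h$ as in (1), are finitely satisfiable in $y$. Let $b'$ realize them all.

(3) This follows from (1) by saturation.
\end{proof}

\section{Taylor approximation in several variables}\label{sec:taylor}

In this section, $\Th(K)$ is $1$-h-minimal.

\subsection{The approximation theorem}
The general statement applies to fibers of every dimension, and it bounds the remainder by the variation of the top derivatives.

\begin{thm}[Taylor approximation]\label{thm:taylor}
Let $r\ge0$, let $U\subset K^n$ be open and $\emptyset$-definable, and let $f\colon U\to K$ be a $\emptyset$-definable $C^r$ function. There is a $\emptyset$-definable map $\chi\colon U\to\RV^k$ such that whenever $\chi(x)=\chi(y)$, we have $\rv(f^{(i)}(x))=\rv(f^{(i)}(y))$ for $|i|\le r$, and
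\begin{equation}\label{eq:osc}
|f(x)-T^{\le r}_{f,y}(x)|\le\max_{|i|=r}\bigl|\bigl(f^{(i)}(x)-f^{(i)}(y)\bigr)(x-y)^i\bigr| .
\end{equation}
\end{thm}

\begin{remark}\label{rem:strict}
The equality of leading terms and \eqref{eq:osc} show that either $f(x)=T^{\le r}_{f,y}(x)$ or
\begin{equation}\label{eq:strict}
|f(x)-T^{\le r}_{f,y}(x)|<\max_{|i|=r}|f^{(i)}(y)(x-y)^i| .
\end{equation}
The inequality \eqref{eq:A} follows by the ultrametric inequality. For $r=1$, \eqref{eq:strict} sharpens the estimate of \cite[Theorem~5.4.10]{CHR}, whose right hand side is $|\grad f(y)|\cdot|x-y|$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:A} from Theorem~\ref{thm:taylor}]
Apply Theorem~\ref{thm:taylor} on the dense open set $U$ given by Fact~\ref{f:1}(2), and make $K^n\setminus U$ one more fiber. Then split each fiber into its interior and the rest. The $n$-dimensional fibers are now open and contained in $U$, and Remark~\ref{rem:strict} applies.
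\end{proof}

\subsection{Functions with small gradient}

\begin{lem}[Finitely many values modulo $\cO_K$]\label{lem:finite}
Let $g$ be a definable $C^1$ function on an open set $U\subset K^n$, and let
\[
X=\{x\in U\cap\cO_K^n\mid |\grad g(x)|\le1\}.
\]
Then $g(X)$ meets only finitely many cosets of $\cO_K$ in $K$.
\end{lem}

\begin{proof}
We may expand the structure and pass to an elementary extension. So assume that $g$ is $\emptyset$-definable, that $\acl=\dcl$ as in Fact~\ref{f:1}(5), and that $K$ is sufficiently saturated. Call a function $h\colon Y\to K$, with $Y\subset K^m$, \emph{pointwise $1$-Lipschitz} if for each $y\in Y$ we have $|h(x)-h(y)|\le|x-y|$ for all $x\in Y$ close enough to $y$. The restriction of $g$ to $X$ has this property.

\medskip
Claim: If $h\colon Y\to K$ is $\RV$-definable and pointwise $1$-Lipschitz, then $|h(a)-h(a')|\le|a-a'|$ for all $a\sim a'$ in $Y$.

\medskip
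We argue by induction on $m$, the case $m=0$ being trivial. Suppose first that $a$ is generic. Extend $h$ by zero and apply Fact~\ref{f:1}(4). The fiber containing $a$ also contains $a'$, and it is $m$-dimensional by Fact~\ref{f:1}(3). Moreover $a$ is an interior point of $Y$, so $|\grad h(a)|\le1$. The inequality follows.

If $a$ is not generic, then by Fact~\ref{f:1}(3) and~(5), $a$ and $a'$ lie in an $\RV$-definable set $F$ on which some coordinate projection $\pi\colon K^m\to K^{m-1}$ is an isometry. The function $h\circ(\pi|_F)^{-1}$ on $\pi(F\cap Y)$ is pointwise $1$-Lipschitz, and $\pi(a)\sim\pi(a')$. The induction hypothesis proves the claim.

\medskip
Points $a\sim a'$ of $\cO_K^n$ have the same residues, so $|a-a'|<1$. By the claim and Lemma~\ref{lem:types}(3), there is a definable $\chi\colon X\to\RV^k$ such that each set $W_\xi=g(\chi^{-1}(\xi))$ lies in one coset of $\cM_K$. Let $C$ be a finite set which $1$-prepares all the $W_\xi$. A coset of $\cO_K$ meeting $W_\xi$ is a ball not contained in $W_\xi$, so it meets $C$. Hence $g(X)\subset C+\cO_K$.
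\end{proof}

\subsection{Proof of the approximation theorem}

\begin{proof}[Proof of Theorem~\ref{thm:taylor}]
We may assume that $K$ is sufficiently saturated. By Lemma~\ref{lem:types}(3), it is enough to prove the conclusions for all $x\sim y$ in $U$. The assertion about leading terms is then clear. We prove \eqref{eq:osc} by induction on $r$, for all $f$ and all such pairs at once. For $r=0$ the two sides are equal. Let $r\ge1$, fix $x\sim y$, and put
\[
t=x-y\in K^n,\qquad \mu=\max_{|i|=r}\bigl|\bigl(f^{(i)}(x)-f^{(i)}(y)\bigr)t^i\bigr| .
\]

\medskip
Step 1: Repeating the step from $y$ to $x$.

\medskip
Put $a_0=y$ and $a_1=x$. By Lemma~\ref{lem:types}(2), we can successively choose $a_2,a_3,\dots\in U$ with $(a_s,a_{s+1})\sim(a_0,a_1)$ for all $s$. All the $a_s$ are equivalent to each other.

If $H\colon U\times U\to K$ is $\emptyset$-definable, then $\rv(H(a_s,a_{s+1}))$ does not depend on $s$. Since the residue characteristic is zero, this gives
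\begin{equation}\label{eq:sum}
\Bigl|\sum_{s=l}^{m-1}H(a_s,a_{s+1})\Bigr|=|H(a_0,a_1)|\qquad\text{for }l<m .
\end{equation}
In particular, every $\emptyset$-definable $h\colon U\to K$ satisfies
\begin{equation}\label{eq:equi}
|h(a_m)-h(a_l)|=|h(x)-h(y)|\qquad\text{for }l\ne m .
\end{equation}
This applies to the coordinate functions and to the derivatives of $f$.

\medskip
Step 2: The remainders add up.

\medskip
Let $P_s$ be the polynomial $T^{\le r}_{f,a_s}$. For $1\le|i|\le r$, the derivative $P_l^{(i)}$ is the Taylor polynomial of $f^{(i)}$ at $a_l$ of order $r-|i|$. The induction hypothesis for $f^{(i)}$ and the pair $a_m\sim a_l$, together with \eqref{eq:equi}, yields
\begin{equation}\label{eq:ind}
\bigl|f^{(i)}(a_m)-P_l^{(i)}(a_m)\bigr|\cdot|t^i|\le\mu\qquad\text{for all }l,m\text{ and }1\le|i|\le r .
\end{equation}
Put $R_s=f(a_{s+1})-P_s(a_{s+1})$. Our goal is $|R_0|\le\mu$. Expanding the polynomial $P_{s+1}-P_s$ around $a_{s+1}$ gives
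\[
P_{s+1}(a_m)-P_s(a_m)=R_s+\sum_{1\le|i|\le r}\frac{f^{(i)}(a_{s+1})-P_s^{(i)}(a_{s+1})}{i!}\,(a_m-a_{s+1})^i .
\]
By \eqref{eq:equi} and \eqref{eq:ind}, the sum on the right has norm at most $\mu$. Put $g=f-P_0$. Adding these identities for $0\le s<m$ and using $P_m(a_m)=f(a_m)$, we obtain
\begin{equation}\label{eq:add}
\Bigl|g(a_m)-\sum_{s=0}^{m-1}R_s\Bigr|\le\mu .
\end{equation}

\medskip
Step 3: Conclusion.

\medskip
Suppose that $|R_0|>\mu$, and choose $e\in K^\times$ with $\mu\le|e|<|R_0|$. By \eqref{eq:add}, and by \eqref{eq:sum} for $H(u,v)=f(v)-T^{\le r}_{f,u}(v)$, we have
\begin{equation}\label{eq:far}
|g(a_m)-g(a_l)|=|R_0|>|e|\qquad\text{for }l\ne m .
\end{equation}
Consider the definable $C^1$ function
\[
G(z)=e^{-1}g(y_1+t_1z_1,\dots,y_n+t_nz_n)
\]
on its natural open domain. (Some $t_j$ may be zero.) By \eqref{eq:equi}, each $a_m$ is of the form $(y_j+t_jz_j)_j$ with $z\in\cO_K^n$. At such a point $z$ we have $|\grad G(z)|\le1$, by \eqref{eq:ind} with $l=0$ and $|i|=1$. By Lemma~\ref{lem:finite}, the values $e^{-1}g(a_m)$ lie in finitely many cosets of $\cO_K$. This contradicts \eqref{eq:far}.
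\end{proof}

\subsection{Mixed characteristic}\label{sec:mixed}
In this subsection, $K$ has mixed characteristic. When $K$ is sufficiently saturated, $\bigcap_{N\ge1}N\cM_K$ is the maximal ideal of a non-trivial coarsening $|\cdot|_c$ of equi-characteristic $0$. Let $K_c$ be $K$ with this valuation added to the language and used as the distinguished one. That $\Th(K)$ is $1$-h-minimal implies that $\Th(K_c)$ is $1$-h-minimal; see \cite[Theorem~2.2.8]{CHRV} for the equivalent definitions.

\begin{thm}[Taylor approximation in mixed characteristic]\label{thm:mixed}
Let $r$ and $f\colon U\to K$ be as in Theorem~\ref{thm:taylor}, and let $M\ge1$ be an integer. There are an integer $N\ge1$ and a $\emptyset$-definable map $\chi\colon U\to\RV_{|N|}^k$ such that whenever $\chi(x)=\chi(y)$, we have $\rv(f^{(i)}(x))=\rv(f^{(i)}(y))$ for $|i|\le r$, and
\begin{equation}\label{eq:mixed}
|f(x)-T^{\le r}_{f,y}(x)|\le|M|\cdot\max_{|i|=r}|f^{(i)}(y)(x-y)^i| .
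\end{equation}
In particular, $|f(x)-T^{<r}_{f,y}(x)|\le\max_{|i|=r}|f^{(i)}(y)(x-y)^i/i!|$.
\end{thm}

\begin{proof}
Assume that $K$ is sufficiently saturated, and write $a\approx a'$ if $a,a'$ have the same $\cL$-type over $\bigcup_N\RV_{|N|}$. For an $A$-definable $W\subset K\times\RV_{|N|}^m$, the fiber $W_y$ is determined by the value at $y$ of an $A$-definable map to some $\RV_{|N'|}^k$, by \cite[Lemma~2.3.1 and Corollary~2.3.4]{CHRV}. This is the only input to the proof of Lemma~\ref{lem:types}, so that lemma holds for $\approx$ and for maps to the sets $\RV_{|N|}^k$.

If $a\approx a'$ and $h$ is an $\cL$-term, then $h(a)$ and $h(a')$ have the same image in every $\RV_{|N|}$, hence the same leading term for $|\cdot|_c$. So $a$ and $a'$ satisfy the same atomic formulas of $K_c$, even after adding a predicate for each leading term class of $K_c$. By part~(2) of the lemma, $\approx$ is a back-and-forth system. Therefore $a\approx a'$ implies $a\sim a'$ in $K_c$.

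The two valuations give the same notion of derivative. By Theorem~\ref{thm:taylor} in $K_c$, for $x\approx y$ in $U$ the remainder is zero or satisfies \eqref{eq:strict} for $|\cdot|_c$. This implies \eqref{eq:mixed}. Part~(3) of the lemma now provides $\chi$.
\end{proof}

\section{From $1$-h-minimality to $\omega$-h-minimality}\label{sec:omega}

In this section, $K$ is sufficiently saturated with $1$-h-minimal theory, and $\lambda\le1$ in $\Gamma_K^\times$ is fixed. Note that $\lambda$ is $\RV$-definable.

\subsection{Homogeneous boxes}

\begin{defn}[Homogeneous boxes]
The \emph{box} of a finite set $\{\xi_1,\dots,\xi_\ell\}\subset\RV_\lambda\setminus\{0\}$ is $Y=Y_1\times\dots\times Y_\ell$, where $Y_j=\rv_\lambda^{-1}(\xi_j)$. It is \emph{homogeneous} if $y\sim y'$ for all $y,y'\in Y$. For $\ell=0$, the box is a point.
\end{defn}

Let $Y$ be homogeneous and let $g\colon K^\ell\to K$ be $\RV$-definable. An $\RV$-definable set which meets $Y$ contains $Y$. So $g$ is $C^1$ on $Y$ by Fact~\ref{f:1}(2), and the values
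\[
\rho_j=|y_j\,\partial_jg(y)|,\qquad \rho=\max\{0,\rho_1,\dots,\rho_\ell\}
\]
do not depend on $y\in Y$.

\begin{lem}[Images of homogeneous boxes]\label{lem:image}
With this notation, let $y\in Y$.
\begin{enumerate}
\item If $\rho=0$, then $g$ is constant on $Y$. Otherwise $g(Y)=B_{<\lambda\rho}(g(y))$, and this whole ball is obtained by varying a single coordinate $y_j$ in $Y_j$, for any $j$ with $\rho_j=\rho$.
\item There is $c\in\acl(\emptyset)$ with $|g(y)-c|\le\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix all coordinates but the $j$-th. The open ball $Y_j$ has radius $\lambda|y_j|$. By homogeneity, it avoids every finite set definable over $\RV$ and the fixed coordinates. By Fact~\ref{f:1}(1), $g$ maps it to a point if $\rho_j=0$, and onto an open ball of radius $\lambda\rho_j$ otherwise. Now change the coordinates one at a time.

(2) By Theorem~\ref{thm:A} with $r=1$, there is an $\RV$-definable set $F\ni y$ such that all $x\in F$ satisfy
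\[
|g(x)-g(y)|\le\max_j|\partial_jg(y)|\cdot|x_j-y_j| .
\]
Shrink $F$ so that also $\rv(x_j)=\rv(y_j)$ on $F$ for all $j$. Let $C$ be a finite $\emptyset$-definable set which $1$-prepares $g(F)$. If $\rho=0$, then $g(F)=\{g(y)\}$, so $g(y)\in C$. Otherwise $g(F)\subset B_{<\rho}(g(y))$. The ball $B_{\le\rho}(g(y))$ then meets $g(F)$ without being contained in it, so it meets $C$.
\end{proof}

\begin{lem}[Removing redundant parameters]\label{lem:reduce}
Every finite set $\Xi\subset\RV_\lambda\setminus\{0\}$ has a subset $\Xi_0$ with homogeneous box such that each element of $\Xi$ is definable over $\Xi_0\cup\RV$.
\end{lem}

\begin{proof}
It suffices to show that if the box of $\Xi$ is not homogeneous, then some element of $\Xi$ is definable over the others and $\RV$. For this we may assume that all proper subsets of $\Xi$ have homogeneous boxes.

The box of $\Xi$ contains two inequivalent points which differ in only one coordinate, say the last. Write $\Xi=\{\xi_1,\dots,\xi_\ell,\eta\}$, with box $Y\times Z$, where $Y$ is homogeneous and $Z=\rv_\lambda^{-1}(\eta)$. By Fact~\ref{f:0}(3), $Z$ meets $\acl(y)$ for some $y\in Y$. By Fact~\ref{f:0}(2), we get $g(y)\in Z$ for some $\RV$-definable $g\colon K^\ell\to K$. If $g(Y)\subset Z$, then $\eta$ is definable over $\xi_1,\dots,\xi_\ell$ and $\RV$, and we are done.

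Otherwise, $g(Y)$ is a ball containing $Z$ by Lemma~\ref{lem:image}(1), and we may assume $\rho_1=\rho>0$. Write $Y=Y_1\times\hat Y$ and $y=(y_1,\hat y)$. By Facts~\ref{f:1}(1) and~\ref{f:0}(2), $g(\cdot,\hat y)$ is injective on a ball around $y_1$ which is definable over $\hat y$ and $\RV$. Write this ball as the fiber $F_{\hat y}$ of an $\RV$-definable set $F\subset K\times K^{\ell-1}$. After discarding some fibers, $g(\cdot,\hat x)$ is injective on $F_{\hat x}$ for every $\hat x$. Since $y\in F$, homogeneity gives $Y\subset F$. Consider
\[
D=\{x_1\in K\mid \text{there is }\hat x\in\hat Y\text{ with }(x_1,\hat x)\in F\text{ and }g(x_1,\hat x)\in Z\}.
\]
This set contains $y_1$ and is definable over $\xi_2,\dots,\xi_\ell,\eta$ and $\RV$. For each $\hat x\in\hat Y$ we have $g(Y_1,\hat x)=g(Y)\supset Z$, so injectivity on $F_{\hat x}$ gives $D\subset Y_1$. Thus $\rv_\lambda(D)=\{\xi_1\}$, and $\xi_1$ is definable over the same parameters as $D$.
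\end{proof}

\subsection{Proof of the collapse}
With these two lemmas, the argument ends like the proof of \cite[Theorem~2.9.1]{CHR}, which treats one parameter.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
It is enough to work in a sufficiently saturated model, and we may name the parameters from $K$. So let $X\subset K$ be definable over $\Xi\cup\RV$, with $\Xi\subset\RV_\lambda\setminus\{0\}$ finite. We need a finite $\emptyset$-definable set which $\lambda$-prepares $X$. By saturation, it suffices to find, for given $x\in X$ and $x'\notin X$, some $c\in\acl(\emptyset)$ with $\rv_\lambda(x-c)\ne\rv_\lambda(x'-c)$, that is, with
\[
\lambda|x-c|\le|x-x'| .
\]

By Lemma~\ref{lem:reduce}, we may assume that the box $Y$ of $\Xi$ is homogeneous. There is an $\RV$-definable family $(X_z)_{z\in K^\ell}$ with $X_z=X$ for all $z\in Y$. Fix $y\in Y$ and put $B=B_{\le|x-x'|}(x)$. By Fact~\ref{f:0}(3) and~(2), there is an $\RV$-definable $g\colon K^\ell\to K$ with $g(y)\in B$.

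The truth value of $g(z)\in X_z$ is constant on $Y$, so $g(Y)$ lies inside $X$ or outside $X$. Hence $g(Y)$ does not contain $B$, and Lemma~\ref{lem:image}(1) gives $\lambda\rho\le|x-x'|$. For $c$ as in Lemma~\ref{lem:image}(2), we conclude that
\[
\lambda|x-c|\le\max\{\lambda|x-g(y)|,\lambda\rho\}\le|x-x'| .\qedhere
\]
\end{proof}

\begin{cor}[Examples]
The theories of power-bounded $T$-convex valued fields \cite{DL} and all V-minimal theories \cite{HK} are $\omega$-h-minimal.
\end{cor}

\begin{proof}
They are $1$-h-minimal by \cite[Theorem~6.3.4 and Proposition~6.4.2]{CHR}.
\end{proof}

\section{A $0$-h-minimal field without Taylor approximation}\label{sec:example}

\subsection{The structure}
For an ordered field $F$, let $F\fin$ be the convex hull of $\ZZ$ in $F$. Let $\cT$ be the theory of the ordered field $\RR$ with the restriction of $\exp$ to $[-1,1]$. It is o-minimal and polynomially bounded \cite{vdD}, and it is model complete \cite{Wil}. In each model $R$ of $\cT$, $\exp$ extends uniquely to a homomorphism $R\fin\to R^{>0}$.

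Let $R_0$ be a proper elementary extension of $\RR\models\cT$, and let $K_0=R_0(\!(t^\QQ)\!)$ be the field of Hahn series. It is real closed, and it is complete for the $t$-adic valuation. Write $V$ for the $t$-adic valuation ring, $\fp$ for its maximal ideal, and $x\mapsto\bar x$ for its residue map. The rings $\QQ[[t]]\langle X_1,\dots,X_m\rangle[[Y_1,\dots,Y_n]]$ form a separated Weierstrass system \cite[Section~4.4]{CL}, and their elements define functions $V^m\times\fp^n\to V$, which we extend by zero. Let $\Lan$ consist of the field operations, a predicate for $V$, and these functions. One of them is $\epsilon\mapsto e^{2\epsilon}=\sum_m(2\epsilon)^m/m!$ on $\fp$.

Put $\cO_{K_0}=K_0\fin$, a valuation ring strictly contained in $V$, and define
\[
E(u+\epsilon)=\exp(u)\,e^{2\epsilon}\qquad\text{for }u\in R_0\fin,\ \epsilon\in\fp .
\]
Let $\cL$ be $\Lan$ together with a predicate for $\cO_{K_0}$ and a symbol for $E|_{[-1,1]}$, extended by zero. The notation $|\cdot|$, $\rv$, $\RV$ refers to $\cO_{K_0}$. For $V$ we write $|\cdot|_V$, $\rv_V$, $\RV_V$.

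\begin{thm}[The example]\label{thm:example}
The $\cL$-theory of the valued field $(K_0,\cO_{K_0})$ is $0$-h-minimal.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:C} from Theorem~\ref{thm:example}]
We have $E'=2E$. For a rational $q\in(-1,1)$ and a non-zero infinitesimal $h\in R_0$, this gives
\[
|E(q+h)-E(q)-E'(q)h|=|\exp(h)-1-2h|=|h|>|E''(q)h^2| .
\]
So \eqref{eq:A} with $r=2$ fails on each of the infinitely many disjoint balls $q+\cM_{K_0}$. In any $0$-h-minimal expansion of $K_0$, a definable map $K_0\to\RV^k$ is constant on all but finitely many of these balls, by Fact~\ref{f:0}(1). Hence the conclusion of Theorem~\ref{thm:A} fails in every such expansion, and none of them is $1$-h-minimal.
\end{proof}

To prove Theorem~\ref{thm:example}, we fix a saturated $K\equiv K_0$ of cardinality greater than $|\cL|$, and we call sets of smaller cardinality \emph{small}. Assuming that such a model exists is harmless: by compactness, $0$-h-minimality is a syntactic property of a theory, so the usual absoluteness argument applies \cite{HaK}. We keep the notation $V$ and $\fp$ in $K$, and we write $\bar F$ for the image of $F\cap V$ in $R=V/\fp$.

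The function $E$ induces $\exp$ on $R$, making $R$ a model of $\cT$. With the image $\cO_R$ of $\cO_K$, it is a saturated $\cT$-convex valued field. By \cite[Theorem~6.3.4 and Lemma~6.3.9]{CHR}, this valued field is $0$-h-minimal, and its algebraic closure operator is the definable closure $\dcl_\cT$ of $\cT$.

\subsection{Closed subfields of the residue field}
We show that the factor $2$ in the definition of $E$ does not affect which elements of $R$ are determined by non-singular systems of equations.

\begin{fact}[{\cite[Theorem~3]{Ax}}]\label{f:ax}
Let $\Delta$ be a set of derivations of a field $M$ of characteristic $0$, with common field of constants $C$. Let $x_1,\dots,x_n\in M$ be $\QQ$-linearly independent modulo $C$, and let $y_1,\dots,y_n\in M^\times$ satisfy $Dy_j=y_jDx_j$ for all $D\in\Delta$. Then $\td(C(x,y)/C)\ge n+\operatorname{rank}(Dx_j)_{D,j}$.
\end{fact}

\begin{defn}[Closed subfields]
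Let $S\subset R$ be a real closed subfield with $\exp(S\fin)\subset S$. A tuple $u\in(R\fin)^n$ is \emph{free} over $S$ if it is $\QQ$-linearly independent modulo $S$. For such $u$, put
\[
\delta(u)=\td(S(u,\exp u)/S)-n .
\]
We call $S$ \emph{closed} if $\delta(u)\ge1$ for every non-empty free tuple $u$.
\end{defn}

The number $\delta(u)$ depends only on the span of $u$ in $R\fin/S\fin$. As a function of this span, $\delta$ is submodular.

The ideal $I\subset S[X_1,\dots,X_n,Y_1,\dots,Y_n]$ of $(u,\exp u)$ is a prime of height $n-\delta(u)$. By \emph{local equations} for $u$ we mean a tuple $P$ of $n-\delta(u)$ elements of $I$ generating the maximal ideal of the regular local ring $S[X,Y]_I$. For any tuple $P$ of polynomials and $c\in\{1,2\}$, put
\[
J_cP=\Bigl(\frac{\partial P_i}{\partial X_j}+c\,Y_j\frac{\partial P_i}{\partial Y_j}\Bigr)_{i,j}(u,\exp u).
\]
Thus $J_1P$ is the Jacobian matrix of $v\mapsto P(v,\exp v)$ at $u$. If $P(u,\exp u)=0$ and $\ker J_1P=0$, then $u$ is an isolated zero of this map. By o-minimality, $u$ is then $\cT$-definable over the coefficients of $P$.

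\begin{lem}[Non-singularity for both constants]\label{lem:ax}
Let $u$ be a non-empty free tuple over $S$, with local equations $P$, and let $c\in\{1,2\}$.
\begin{enumerate}
\item If $u$ has minimal length among the non-empty free tuples with $\delta\le0$, then $\ker J_cP=0$.
\item If $S$ is closed, then $\ker J_cP$ has dimension $\delta(u)$ and contains a vector with non-zero first coordinate.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M=S(u,\exp u)$. Let $\Delta$ be the space of derivations $D$ of $M$ over $S$ with $D(\exp u_j)=c\exp(u_j)Du_j$ for all $j$. The map $D\mapsto(Du_j)_j$ identifies $\Delta$ with the kernel of $J_cP$ in $M^n$. Its dimension $d$ is at least $\delta(u)$.

Let $C$ be the field of constants of $\Delta$. Choose a basis $v_1,\dots,v_n$ of the group $\ZZ u_1+\dots+\ZZ u_n$ such that $v'=(v_1,\dots,v_m)$ lies in $C$ and $v_{m+1},\dots,v_n$ are $\QQ$-linearly independent modulo $C$. Then $\exp v'$ lies in $C$, and each $D\in\Delta$ is determined by its values on $v_{m+1},\dots,v_n$. Fact~\ref{f:ax}, applied to $cv_j$ and $\exp v_j$ for $j>m$, gives $\td(M/C)\ge n-m+d$. Hence
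\[
\delta(v')\le\td(C/S)-m\le\delta(u)-d\le0 .
\]
In particular, $m=0$ implies $d=\delta(u)$.

In case (1), minimality forces $m=0$ or $m=n$, and both give $d=0$. In case (2), we must have $m=0$. So $d=\delta(u)$ and $u_1\notin C$.
\end{proof}

The next lemma is a variant of the description of definable closure by non-singular systems due to Wilkie \cite{Wil} and Jones--Wilkie \cite{JW}.

\begin{lem}[Closed subfields are definably closed]\label{lem:dcl}
If $S$ is closed, then $\dcl_\cT(S)=S$.
\end{lem}

\begin{proof}
Suppose that $z\in\dcl_\cT(S)\setminus S$. We may assume $z\in[-1,1]$. By model completeness, $\{z\}$ is existentially definable over $S$. Introduce variables for the arguments of $\exp$, and eliminate the remaining ones by Tarski's theorem. We obtain $u\in(R\fin)^n$ with $u_1=z$ and a set $W\subset R^{2n}$, semi-algebraic over $S$ and containing $(u,\exp u)$, such that
\begin{equation}\label{eq:rigid}
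v\in(R\fin)^n\text{ and }(v,\exp v)\in W\quad\Longrightarrow\quad v_1=z .
\end{equation}
We may assume that $u$ is free. Indeed, if $u_j=s+\sum_{i<j}q_iu_i$ with $s\in S\fin$ and $q_i\in\QQ$, we can substitute this expression for the $j$-th variable, and the corresponding monomial for its exponential.

Let $P$ be local equations for $u$. A polynomial over $S$ which vanishes at $(u,\exp u)$ vanishes on the zero set of $P$ near that point. Any other polynomial has constant sign near that point. So, near $(u,\exp u)$, the zero set of $P$ lies in $W$. By Lemma~\ref{lem:ax}(2), $J_1P$ has independent rows, and its kernel contains a vector with non-zero first coordinate. The implicit function theorem in $R$ gives solutions $v$ of $P(v,\exp v)=0$ arbitrarily close to $u$ with $v_1\ne z$. This contradicts \eqref{eq:rigid}.
\end{proof}

\begin{lem}[Adjoining one element]\label{lem:adjoin}
Let $S$ be closed and let $z\in R\fin\setminus S$. There are a closed subfield $S_1$ with $S\subset S_1\subset\dcl_\cT(S,z)$ and a $\QQ$-vector space $Q$ such that
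\begin{enumerate}
\item $S_1\fin=S\fin\oplus Q$, and $S_1$ is algebraic over $S(Q,\exp Q)$;
\item $Q$ is a directed union of spans of tuples $u$, free over $S$, with $u_1=z$ and $\delta(u)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the finite-dimensional subspaces $U\subset R\fin/S\fin$ which contain the class of $z$ and satisfy $\delta(U)=1$. The span of $z$ is one of them. If $U,U'$ are two of them, then
\[
1\le\delta(U+U')\le\delta(U)+\delta(U')-\delta(U\cap U')\le1 .
\]
So they form a directed family. Let $Q\subset R\fin$ be a subspace containing $z$ which maps isomorphically onto their union, and let $S_1$ be the real closure of $S(Q,\exp Q)$ in $R$. Then (2) holds. For $u$ as in (2) with local equations $P$, Lemma~\ref{lem:ax}(2) shows that
\begin{equation}\label{eq:square}
J_c(X_1-z,P)\text{ is an invertible square matrix for }c=1,2 .
\end{equation}
The case $c=1$ gives $S_1\subset\dcl_\cT(S,z)$.

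Let $v\in(R\fin)^m$ be linearly independent modulo $S\fin+Q$, with $m\ge1$. For every sufficiently large $U$ in the family, we have
\[
\delta(U+\QQ v_1+\dots+\QQ v_m)=1+\td(S_1(v,\exp v)/S_1)-m .
\]
The space on the left is not in the family, so $\td(S_1(v,\exp v)/S_1)\ge m+1$. For $m=1$ this shows $v_1\notin S_1$. Hence $S_1\fin=S\fin\oplus Q$, and so $\exp(S_1\fin)\subset S_1$. For general $m$ it now shows that $S_1$ is closed.
\end{proof}

\subsection{The analytic reduct}
The $\Lan$-structure $K$, with valuation ring $V$, is $\omega$-h-minimal \cite[Theorem~6.2.1]{CHR}. It eliminates field quantifiers relative to $\RV_V$, where $\RV_V$ carries only its multiplication and partial addition; see \cite[Theorem~6.3.7]{CL} and \cite[Theorem~3.10]{Rid}. Write $\langle A\rangle$ for the $\Lan$-algebraic closure of $A$. It is a real closed field, and it equals the $\Lan$-definable closure because the order is definable. Let $\cG$ be the group of $\Lan$-automorphisms of $K$ which fix $\RV_V$ pointwise.

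In a saturated $0$-h-minimal field, the leading term structure is stably embedded. By \cite[Appendix, Lemma~1]{ChH}, this has two consequences, over any small parameter set. First, small tuples with the same type over the leading term structure are conjugate under an automorphism fixing that structure pointwise. Second, elementary permutations of the leading term structure lift to automorphisms. We use these facts for the $\Lan$-structure $K$, and the first one also for $R$.

Call an automorphism $\tau$ of the group $\RV_V^\times$ \emph{admissible} if it preserves $|\cdot|_V$ and restricts to a field automorphism of $R$. Such a $\tau$ preserves the partial addition.

\begin{lem}[Lifting automorphisms]\label{lem:lift}
Let $F\subset K$ be a small real closed subfield.
\begin{enumerate}
\item A field automorphism $\tau_0$ of $R$ over $\bar F$ extends to an admissible $\tau$ which fixes $\rv_V(F)$ pointwise, and for which each quotient $\tau(\xi)/\xi$ has the form $\tau_0(z)/z$.
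\item If $F=\langle F\rangle$, then each admissible $\tau$ fixing $\rv_V(F)$ pointwise is induced by an $\Lan$-automorphism of $K$ over $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $\rv_V(K^{>0})$ is a $\QQ$-vector space, in which the subspaces $R^{>0}$ and $\rv_V(F^{>0})$ intersect in $\bar F^{>0}$. Choose a complement $W$ of $R^{>0}$ with $\rv_V(F^{>0})\subset\bar F^{>0}\cdot W$. Then $\RV_V^\times=R^\times\times W$, and we take $\tau=\tau_0\times\mathrm{id}$.

(2) By quantifier elimination, $\tau$ is elementary over $F$.
\end{proof}

\begin{lem}[Residue fields]\label{lem:res}
Let $F=\langle F\rangle$ be small.
\begin{enumerate}
\item For $a\in K$, either $\langle F,a\rangle$ has residue field $\bar F$, or there are $c\in F$ and $d\in F^\times$ such that $(a-c)/d$ lies in $V$ and has residue outside $\bar F$.
\item Let $x,x'$ be small tuples from $V$ such that $\bar x=\bar x'$ is algebraically independent over $\bar F$. Then the residue field of $\langle F,x\rangle$ is the real closure of $\bar F(\bar x)$, and some $\alpha\in\cG$ fixes $F$ pointwise and sends $x$ to $x'$.
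\end{enumerate}
\end{lem}

\begin{proof}
Let $F_1$ be the real closure of $F(a)$ in $K$. We claim that $\langle F,a\rangle$ has residue field $\bar F_1$. Given $z\in R\setminus\bar F_1$, choose a field automorphism $\tau_0$ of $R$ over $\bar F_1$ which moves $z$. By Lemma~\ref{lem:lift}, it is induced by an $\Lan$-automorphism $\alpha$ over $F$ which fixes $\rv_V(F_1)$ pointwise. Then $\rv_V(\alpha(a)-c)=\rv_V(a-c)$ for all $c\in F$. By Fact~\ref{f:0}(3), after composing with an element of $\cG$ we may assume $\alpha(a)=a$. Now $\alpha$ fixes $\langle F,a\rangle$ pointwise and moves $z$, which proves the claim.

Part (1) follows, because the same alternative holds for simple extensions $F(a)$ of a real closed valued field. (Factor polynomials over $F$ into factors $X-c$ and $(X-c)^2+d^2$.)

For (2), it suffices to treat finite tuples, and by induction single elements. The residue field of $F(x)$ is $\bar F(\bar x)$, so the claim gives the first assertion. The ball $x+\fp$ contains $x'$ and avoids $F$, so Fact~\ref{f:0}(3) gives the second.
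\end{proof}

\subsection{Comparing exponentials}

\begin{defn}[Exponentials and good subfields]
An \emph{exponential} is a homomorphism $E_1\colon K\fin\to V^\times$ such that $\overline{E_1(x)}=\exp(\bar x)$ for all $x$, and $E_1(\epsilon)=e^{2\epsilon}$ for $\epsilon\in\fp$. We write $(K,E_1)$ for the $\cL$-structure in which $E_1$ replaces $E$. A small subfield $F=\langle F\rangle$ is \emph{good} for $E_1$ if $E_1(F\fin)\subset F$ and $\bar F$ is closed.
\end{defn}

The given function $E$ on $[-1,1]$ extends uniquely to an exponential, again denoted by $E$. Every exponential $E_1$ satisfies the following form of Hensel's lemma.
\begin{itemize}
\item[(H)] Let $P\in V[X,Y]^n$ and $u\in(R\fin)^n$ be such that $\bar P(u,\exp u)=0$ and $J_2\bar P$ is invertible. Then $u$ has exactly one lift $x\in V^n$ with $P(x,E_1(x))=0$.
\end{itemize}
Indeed, fix a lift $x^0$ of $u$ and put $y^0=E_1(x^0)$. The assertion is that $P(x^0+\epsilon,(y^0_je^{2\epsilon_j})_j)=0$ has a unique solution $\epsilon\in\fp^n$. In the complete field $K_0$, this is Hensel's lemma for power series. For $P$ of bounded degree, it is a first order statement about $x^0$, $y^0$ and the coefficients of $P$, so it holds in $K$.

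\begin{lem}[Algebraic closures are good]\label{lem:good}
For a small set $A\subset K$, the $\cL$-algebraic closure $F$ of $A$ is good for $E$.
\end{lem}

\begin{proof}
Only the closedness of $\bar F$ needs an argument. If it fails, take $u$ and $P$ over $\bar F$ as in Lemma~\ref{lem:ax}(1). The case $c=1$ shows that $u$ is $\cT$-definable over $\bar F$, so the set of lifts of $u$ is $F$-definable. By the case $c=2$, we can select $n$ of the equations for which $J_2$ is invertible. Lift their coefficients to $F$. Then (H) singles out an $F$-definable lift of $u$. So $u$ lies in $\bar F$, although it is free and non-empty.
\end{proof}

\begin{lem}[Extension step]\label{lem:step}
Let $F$ be good for an exponential $E_1$, let $E_2$ be an exponential which agrees with $E_1$ on $F\fin$, and let $a\in K$. There are a field $G\supset F\cup\{a\}$ which is good for $E_1$, and an $\alpha\in\cG$ fixing $F\cup\{a\}$ pointwise, such that $\alpha E_1=E_2\alpha$ on $G\fin$.
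\end{lem}

\begin{proof}
Put $S=\bar F$. If $G=\langle F,a\rangle$ has residue field $S$, then $G\fin=F\fin+(G\cap\fp)$. So $G$ is good and $\alpha=\mathrm{id}$ works. Otherwise, by Lemma~\ref{lem:res}(1), we may replace $a$ by $(a-c)/d$ or by its inverse and assume that $z=\bar a$ lies in $R\fin\setminus S$. Take $S_1$ and $Q$ from Lemma~\ref{lem:adjoin}; note that $S_1$ is small.

By a \emph{section} on a subfield of $R$ we mean a ring homomorphism to $V$ which is a right inverse of the residue map. By Hensel's lemma, sections extend uniquely to algebraic extensions inside $R$, and there is a section $s_0\colon S\to F$.

\medskip
Claim: For $\nu=1,2$, there is a section $s_\nu$ on $S_1$ extending $s_0$ such that $s_\nu(z)=a$ and $s_\nu(\exp v)=E_\nu(s_\nu(v))$ for all $v\in Q$.

\medskip
Let $u$ be as in Lemma~\ref{lem:adjoin}(2). It suffices to prove existence and uniqueness of such a section on the real closure of $S(u,\exp u)$, with $v$ ranging over the span of $u$, because uniqueness makes these sections compatible. Use $s_0$ to view polynomials over $S$ as polynomials over $F$, and let $P$ be local equations for $u$. By \eqref{eq:square} and (H), there is a unique lift $x$ of $u$ with
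\[
x_1=a,\qquad P(x,E_\nu(x))=0 .
\]
A section as required must send $(u,\exp u)$ to $(x,E_\nu(x))$, which gives uniqueness.

For existence, let $H\in S[X,Y]$ vanish at $(u,\exp u)$. Then $H_0H$ lies in the ideal generated by $P$, for some $H_0$ with $H_0(u,\exp u)\ne0$. Since $H_0(x,E_\nu(x))$ is a unit, we get $H(x,E_\nu(x))=0$. So $(u,\exp u)\mapsto(x,E_\nu(x))$ defines a section on $S(u,\exp u)$, and hence on its real closure. The required identity passes from $u$ to its span, because both sides are homomorphisms to the torsion-free group $K^{>0}$. This proves the claim.

\medskip
Let $w$ be a transcendence basis of $S_1$ over $S$. By Lemma~\ref{lem:res}(2), there is $\alpha\in\cG$ over $F$ with $\alpha(s_1(w))=s_2(w)$. The sections $\alpha s_1$ and $s_2$ agree on $S(w)$, hence on $S_1$. In particular $\alpha(a)=a$. The field $G=\langle F,s_1(w)\rangle$ contains $s_1(S_1)$ and has residue field $S_1$, so
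\[
G\fin=F\fin+s_1(Q)+(G\cap\fp).
\]
On each summand, $E_1$ takes values in $G$ and $\alpha E_1=E_2\alpha$. For the first this is the hypothesis, for the second it follows from the claim, and on the third both exponentials are given by the same function of $\Lan$.
\end{proof}

\begin{prop}[Independence of the exponential]\label{prop:indep}
Let $F$, $E_1$, $E_2$ be as in Lemma~\ref{lem:step}. Then each $a\in K$ has the same type over $F\cup\RV$ in $(K,E_1)$ and in $(K,E_2)$.
\end{prop}

\begin{proof}
Consider the maps $\alpha|_G$, where $\alpha\in\cG$, the field $G$ is good for $E_1$, and $\alpha E_1=E_2\alpha$ on $G\fin$. The ring $\cO_K$ and the fibers of $\rv$ are unions of fibers of $\rv_V$. So these maps are isomorphisms over $\RV$ between substructures of $(K,E_1)$ and of $(K,E_2)$.

Given such a map and $b\in K$, apply Lemma~\ref{lem:step} to $G$, the exponentials $E_1$ and $\alpha^{-1}E_2\alpha$, and $b$. If it yields $G_1$ and $\beta$, then $\alpha\beta|_{G_1}$ is a map of the same kind which extends $\alpha|_G$ to $b$. The situation is symmetric, since $\alpha(G)$ is good for $E_2$. So these maps form a back-and-forth system, and each of them is elementary over $\RV$. By Lemma~\ref{lem:step}, one of them fixes $F\cup\{a\}$ pointwise.
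\end{proof}

\subsection{Proof of $0$-h-minimality}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We use the criterion in Fact~\ref{f:0}. Let $F$ be the $\cL$-algebraic closure of a finite set; it is good for $E$ by Lemma~\ref{lem:good}. Let $a,a'\in K$ satisfy
\begin{equation}\label{eq:same}
\rv(a-c)=\rv(a'-c)\qquad\text{for all }c\in F .
\end{equation}
We have to show $a\sim_Fa'$, and we may assume $a\notin F$.

It suffices to find an $\Lan$-automorphism $\alpha$ of $K$ with $\alpha(a)=a'$ which fixes $F\cup\RV$ pointwise and whose action on $R$ commutes with $\exp$. Indeed, $E_2=\alpha^{-1}E\alpha$ is then an exponential which agrees with $E$ on $F\fin$, and $\alpha$ is an isomorphism $(K,E_2)\to(K,E)$. So the type of $a'$ over $F\cup\RV$ in $(K,E)$ is the type of $a$ in $(K,E_2)$. By Proposition~\ref{prop:indep}, this is the type of $a$ in $(K,E)$.

\medskip
Case 1: $\rv_V(a-c)\in\rv_V(F)$ for all $c\in F$.

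\medskip
For each $c\in F$ there is then $c'\in F$ with $|a-c'|_V<|a-c|_V$. By \eqref{eq:same}, we have $|a-a'|_V\le|a-c'|_V$, so $\rv_V(a-c)=\rv_V(a'-c)$. Fact~\ref{f:0}(3) for $\Lan$ gives a suitable $\alpha$ in $\cG$.

\medskip
In the remaining cases, after a translation by an element of $F$, we have $\rv_V(a)\notin\rv_V(F)$. Note that $\RV^\times=\RV_V^\times/(1+\cM_R)$. It is enough to find an admissible $\tau$ which fixes $\rv_V(F)$ pointwise, induces the identity on $\RV$, commutes with $\exp$ on $R$, and sends $\rv_V(a)$ to $\rv_V(a')$. Indeed, Lemma~\ref{lem:lift}(2) lifts $\tau$ to some $\alpha_1$ over $F$. The points $\alpha_1(a)$ and $a'$ lie in one fiber of $\rv_V$, which is a ball avoiding $F$. So we can compose $\alpha_1$ with an element of $\cG$ over $F$ to obtain $\alpha$.

\medskip
Case 2: $|a|_V\notin|F|_V$.

\medskip
By \eqref{eq:same}, $\rv_V(a'/a)$ lies in the uniquely divisible group $1+\cM_R$. Choose a $\QQ$-linear map $h\colon|K^\times|_V\to1+\cM_R$ which is trivial on $|F^\times|_V$ and sends $|a|_V$ to $\rv_V(a'/a)$. Then $\tau(\xi)=h(|\xi|_V)\,\xi$ is as required.

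\medskip
Case 3: $|a|_V\in|F|_V$.

\medskip
After scaling by an element of $F$, we have $|a|_V=1$ and $\bar a\notin\bar F$. By \eqref{eq:same}, $(\bar a'-z)/(\bar a-z)\in1+\cM_R$ for all $z\in\bar F$. By Lemma~\ref{lem:dcl}, $\bar F$ is algebraically closed, in the model theoretic sense, in the $0$-h-minimal structure $(R,\exp,\cO_R)$. Fact~\ref{f:0}(3) therefore gives an automorphism $\tau_0$ of this structure over $\bar F$ with $\tau_0(\bar a)=\bar a'$ and $\tau_0(z)/z\in1+\cM_R$ for all $z\in R^\times$. Its extension $\tau$ from Lemma~\ref{lem:lift}(1) is as required.
\end{proof}

\subsection{Remaining questions}
We have not addressed the bounds of Pila--Wilkie type in arbitrary dimension proposed in \cite[Goal Statement~5.2]{Clu}. Theorem~\ref{thm:mixed} provides Taylor estimates for that problem, but a parametrization theorem is needed as well. The example above also leads to the following question.

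\begin{question}
In a $0$-h-minimal field, does $\acl$ have the exchange property? Is every definable function $K\to K$ differentiable outside a finite set?
\end{question}

\end{document}
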